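\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[2D maximal inequality of fractional order]
{The 2D maximal inequality for fractional order Schr\"odinger operators:
the sharp exponent for $\al<1$ and a new obstruction for $\al>1$}
\author{Claude}
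\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the planar maximal inequality for the Schr\"odinger operator of
order $\al$ from $\al>1$ to all positive $\al\ne1$. For $0<\al<1$ we find the
critical regularity: the maximal operator maps $H^s(\R^2)$ to $L^2$ if
$s>\frac\al3$, and it does not if $s<\frac\al3$. The same threshold governs
almost everywhere convergence, and we obtain the sharp $L^p$ exponents as
well. The proof rests on a weighted extension estimate for negatively curved
surfaces whose asymptotic curves bend. For $\al>1$, where $s>\frac13$ is known
to suffice, we raise the necessary condition from $s\ge\frac14$ to
$s\ge\frac{11}{40}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and the main results}

Given $\al>0$, let
$$
U(t)f(x)=(2\pi)^{-\frac d2}\int_{\R^d}e^{i[x\cdot\xi+t|\xi|^\al]}\widehat f(\xi)\,d\xi .
$$
We ask for which $s$ one has
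\begin{equation}\label{max}
\Bigl\|\sup_{0<t<1}|U(t)f|\Bigr\|_{L^2(B(0,1))}\le C\|f\|_{H^s(\R^d)} .
\end{equation}
By density, \eqref{max} implies that $U(t)f\to f$ almost everywhere as
$t\to0$ for every $f\in H^s(\R^d)$.

For $\al=2$ the question is Carleson's \cite{Ca}. On the line the threshold is
$\frac14$ \cite{Ca,DK}. In higher dimensions Bourgain \cite{B} proved that
$s\ge\frac d{2(d+1)}$ is necessary. The strict inequality is sufficient by
Du, Guth and Li \cite{DGL} for $d=2$, and by Du and Zhang \cite{DZ} for
$d\ge3$. Convergence at the endpoint is obtained in the recent preprints
\cite{O}.

We turn to other orders, with $d=2$. For $\al>1$, Sj\"olin \cite{S} proved
\eqref{max} with $s=\frac12$. Miao, Yang and Zheng \cite{MYZ} reached
$s>\frac38$, and Cho and Ko \cite{CK} reached $s>\frac13$. Bourgain's example
uses the quadratic symbol. It has been adapted to some other polynomials
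\cite{ACP,CP}, but for $|\xi|^\al$ with $\al>1$, $\al\neq2$, we know of no
necessary condition beyond the one-dimensional $s\ge\frac14$; the question is
raised in \cite{CS}.

None of these positive results covers $0<\al<1$, a range which includes the
water wave symbol $|\xi|^{1/2}$. There the graph of $|\xi|^\al$ is a saddle.
On the line Walther \cite{W} found the threshold $\frac\al4$. In the plane the
best sufficient condition we know is $s>\frac\al2$, due to Cowling \cite{Co}
(see also \cite{Z}). Our main result shows that the answer is neither of these
numbers.

\begin{thm}\label{thm1}
Let $d=2$ and $0<\al<1$. Then \eqref{max} holds for every $s>\frac\al3$ and
fails for every $s<\frac\al3$. More generally, let $2\le p<\infty$ and
$$
s_p=1-\frac2p+\al\max\Bigl\{\frac5{3p}-\frac12,\,0\Bigr\}.
$$
If $s>s_p$, then
\begin{equation}\label{maxp}
\Bigl\|\sup_{0<t<1}|U(t)f|\Bigr\|_{L^p(\R^2)}\le C\|f\|_{H^s(\R^2)} .
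\end{equation}
If $s<s_p$, then \eqref{maxp} fails even with $L^p(B(0,1))$ on the left.
\end{thm}

In the original range of \cite{MYZ} we narrow the gap from below.

\begin{thm}\label{thm2}
Let $d\ge2$ and $\al>1$. Then \eqref{max} fails for every $s<\frac{11}{40}$.
\end{thm}

\begin{cor}\label{cor}
Let $\al>0$, $\al\ne1$.
\begin{enumerate}
\item[(i)] If $d=2$ and $s>\frac13\min\{\al,1\}$, then \eqref{max} holds, and
$U(t)f\to f$ almost everywhere for all $f\in H^s(\R^2)$.
\item[(ii)] Let $d\ge2$. Suppose that $\al<1$ and $s<\frac\al3$, or that
$\al>1$ and $s<\frac{11}{40}$. Then there are $f\in H^s(\R^d)$ and $t_n\to0$
such that $U(t_n)f$ is unbounded at each point of a set of positive measure.
\end{enumerate}
\end{cor}

\begin{rem}
Part (i) combines Theorem \ref{thm1} with \cite{CK}. We do not lower the
sufficient exponent $\frac13$ of \cite{CK} for $\al>1$. For $\al>1$, $\al\ne2$,
the planar threshold lies in $[\frac{11}{40},\frac13]$, and we have not
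determined it. The endpoint $s=\frac\al3$ in Theorem \ref{thm1} also remains
open.
\end{rem}

The positive part of Theorem \ref{thm1} comes from an estimate for a class of
surfaces. Write
$$
E_\phi f(x,t)=\int e^{i[x\cdot\xi+t\phi(\xi)]}f(\xi)\,d\xi .
$$

\begin{thm}\label{thm3}
Let $\phi$ be real and smooth near a compact set $\Omega\subset\R^2$. Assume
that for all $\xi\in\Omega$ and all unit vectors $e$,
\begin{equation}\label{hyp}
\det D^2\phi(\xi)<0,\qquad
|\partial_e^2\phi(\xi)|+|\partial_e^3\phi(\xi)|>0 .
\end{equation}
Let $R\ge1$, and let $\mu$ be a Borel measure on $\R^2\times[-R,R]$ with
$\mu(B(z,r))\le r^2$ for all $z\in\R^3$ and $r\ge1$. Then for $p\ge2$,
$\e>0$ and $f\in L^2(\Omega)$,
$$
\|E_\phi f\|_{L^p(\mu)}\le C_{\phi,\Omega,p,\e}\,
R^{\max\{\frac5{3p}-\frac12,\,0\}+\e}\|f\|_2 .
$$
\end{thm}

\begin{rem}
The second condition in \eqref{hyp} cannot be dropped. For $\phi=\xi_1\xi_2$
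the $L^2$ exponent is $\frac12$ rather than $\frac13$, by Rogers, Vargas and
Vega \cite{RVV}.
\end{rem}

Let us describe the ideas and their sources. On a saddle, decoupling fails
along the asymptotic directions, so the arguments of \cite{DGL,DZ,CK} do not
apply as they stand. We split $E_\phi f$, in the manner of Bourgain and Guth
\cite{BG}, into a transverse part and pieces that live on $a\times b$
rectangles in asymptotic coordinates. For $a\geq b$, rescaling such a rectangle
costs $(a^2/b)^{1/3}$ in the squared $L^2$ estimate. The key observation is
that the bending of the asymptotic curves lets us use only rectangles with
$a^2\le b$, for which this cost is at most one. The extreme rectangle
$R^{-1/3}\times R^{-2/3}$ gives the matching example. That saddles need a
transversality stronger than separation goes back to Lee \cite{L} and Vargas
\cite{V}. Boxes adapted to a cubic perturbation of the saddle appear in
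Buschenhenke, M\"uller and Vargas \cite{BMV}, and general saddles are treated
for the restriction problem in \cite{GO,GLX}.

For the transverse part we follow the plan of \cite{DGL}: polynomial
partitioning, with planar decoupling on the wall. Giving up some
transversality at each change of scale is a device of Guth \cite{G1,G2}. The
iteration in Lemma \ref{planar} is modelled on \cite{DZ}, and its conclusion
on the weighted inequalities of Carbery, Iliopoulou and Wang \cite{CIW}. The
count in Lemma \ref{three} is a variant of one in \cite{DGL}.

The example for Theorem \ref{thm2} has the architecture of Bourgain's: a
Dahlberg--Kenig wave packet in one direction and an arithmetic progression in
the other. As in Luc\`a and Rogers \cite{LR}, it travels in a skew direction.
The new point is that the relevant plane curve always has a point of zero
affine curvature, where it agrees with a parabola up to an error of order five.

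Section 2 states two key lemmas. Section 3 deduces the main results, and
Sections 4 and 5 prove the lemmas.

\section{Preliminaries}

\subsection{Notations}
\noindent

\noindent$\diamond$ $X\lesssim Y$ means $X\le CY$, and $X\simeq Y$ means
$X\lesssim Y\lesssim X$. Constants may always depend on $\al$, $\phi$ and
$\Omega$.

\noindent$\diamond$ Points of $\R^3$ are written $z=(x,t)$, and $B_R=B(0,R)\subset\R^3$.
The concentric dilate of a box $\Pi$ by the factor $c$ is $c\Pi$.

\noindent$\diamond$ $\M$ is the class of Borel measures on $\R^3$ with
$\mu(B(z,r))\le r^2$ for all $z$ and all $r\ge1$. Its members supported in
$\{|t|\le R\}$ form $\M(R)$.

\noindent$\diamond$ $\kappa_p=\frac53-\frac p2$, so $\kappa_2=\frac23$ and
$\kappa_{10/3}=0$.

\noindent$\diamond$ $\zeta(x)=(1+|x|)^{-3}$ on $\R^2$. The values of $\zeta*|g|$ on a unit
square are comparable. Hence Young's inequality gives
\begin{equation}\label{young}
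\int(\zeta*|g|)(x)^p\,d\mu(x,t)\lesssim R\|g\|_2^p,
\qquad p\ge2,\ R\ge1,\ \mu\in\M(R).
\end{equation}

\subsection{Rectangles, caps and the two key lemmas}
Let $\phi$ satisfy \eqref{hyp}. The null directions of $D^2\phi$ form two
smooth transversal line fields. So each point of $\Omega$ is the image of the
origin under a diffeomorphism $\Xi(u,v)$ defined on $[-1,1]^2$ with
$$
D^2\phi[\Xi_u,\Xi_u]=D^2\phi[\Xi_v,\Xi_v]=0,\qquad D^2\phi[\Xi_u,\Xi_v]\ne0 .
$$
We take its image so small that \eqref{hyp} holds there. Differentiating the
first identity gives
$2D^2\phi[\Xi_u,\Xi_{uu}]=-D^3\phi[\Xi_u,\Xi_u,\Xi_u]\ne0$. Thus $\Xi_{uu}$ is
not parallel to $\Xi_u$, and by symmetry
\begin{equation}\label{bend}
\det(\Xi_u,\Xi_{uu})\ne0,\qquad\det(\Xi_v,\Xi_{vv})\ne0 .
\end{equation}
By compactness it suffices to prove Theorem \ref{thm3} for $f$ supported in
$\Xi([-\frac12,\frac12)^2)$. Fix a small dyadic number $c_0=c_0(\phi,\Xi)$.

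\begin{defin}
A dyadic rectangle $\sg=[u_0,u_0+a)\times[v_0,v_0+b)$ in
$[-\frac12,\frac12)^2$ is \emph{admissible} if $a^2\le c_0b$ and
$b^2\le c_0a$. We put $f_\sg=f\mathbf 1_{\Xi(\sg)}$.
\end{defin}

Admissibility forces $a,b\le c_0$. Let $\xi_0=\Xi(u_0,v_0)$. Let $M$ be the
matrix with columns $a\Xi_u$ and $b\Xi_v$, and let
$\theta=D^2\phi[\Xi_u,\Xi_v]$, both evaluated at $(u_0,v_0)$. Define
\begin{align*}
\phi_\sg(\eta)&=(\theta ab)^{-1}\bigl[\phi(\xi_0+M\eta)-\phi(\xi_0)
-\nabla\phi(\xi_0)\cdot M\eta\bigr],\\
\Xi_\sg(u,v)&=M^{-1}\bigl[\Xi(u_0+au,v_0+bv)-\xi_0\bigr].
\end{align*}
The derivatives of $\phi_\sg$ of order at least three, and those of $\Xi_\sg$
of order at least two, are $O(\max(a,b)^2/\min(a,b))$. Therefore
\begin{equation}\label{close}
\|\phi_\sg-\eta_1\eta_2\|_{C^k([-3,3]^2)}
+\|\Xi_\sg-\mathrm{id}\|_{C^k([-1,2]^2)}\le C_kc_0,
\end{equation}
with $C_k$ independent of $c_0$ and $\sg$. The vectors $\partial_u\Xi_\sg$ and
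$\partial_v\Xi_\sg$ are null for $D^2\phi_\sg$.

Call a phase $\psi$ on $[-3,3]^2$ \emph{normalized} if
$\|D^2(\psi-\eta_1\eta_2)\|\le\frac1{100}$ and its $C^k$ norms are bounded by
a fixed sequence. By \eqref{close} every $\phi_\sg$ is normalized. For such
$\psi$ put
$$
\Delta(\eta,\eta')=\min_{|e|=1}\Bigl(|\partial_e\psi(\eta)-\partial_e\psi(\eta')|
+|\partial_e^2\psi(\eta)|+|\partial_e^2\psi(\eta')|\Bigr).
$$
Choosing $e$ null at $\eta$, we see that
\begin{equation}\label{sep}
\Delta(\eta,\eta')\lesssim|\eta-\eta'|\simeq|\nabla\psi(\eta)-\nabla\psi(\eta')| .
\end{equation}

\begin{defin}
Let $K$ be a large dyadic number. A \emph{$K$-cutoff} is a smooth function
$\chi$ supported in $[-2,2]^2$ with $\|\chi\|_{C^k}\le C_k'K^k$, for a fixed
sequence $C_k'$. Two $K$-cutoffs $\chi,\chi'$ are \emph{transverse} if
$\Delta\ge1/K$ on $\supp\chi\times\supp\chi'$.
\end{defin}

Divide an admissible $\sg$ into $K^2$ rectangles $\tau$ of size
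$\frac aK\times\frac bK$, called \emph{caps}. In the coordinates of $\Xi_\sg$
a cap is a square $\tau'\subset[0,1)^2$ of side $1/K$. Fix a $K$-cutoff
$\chi_\tau$ which equals one on $\Xi_\sg(\tau')$ and is supported in
$\Xi_\sg(2\tau')$. Two caps are called transverse if their cutoffs are
transverse for the phase $\phi_\sg$.

\begin{lem}\label{decomp}
Let $\sg$ be admissible. There is a family $\mathcal F(\sg)$ of admissible
rectangles, with areas between $K^{-2}|\sg|$ and $K^{-1}|\sg|$, which is the
union of three partitions of $\sg$ and has the following property. For every
integer $A\ge1$ and every $f$ supported in $\Xi(\sg)$,
\begin{equation}\label{pointwise}
|E_\phi f|\le K^2\max_{\tau_1,\dots,\tau_A}\min_{1\le i\le A}|E_\phi f_{\tau_i}|
+CA^2\max_{\sg'\in\mathcal F(\sg)}|E_\phi f_{\sg'}| .
\end{equation}
The first maximum is over pairwise transverse caps of $\sg$, and is zero if
there is no such $A$-tuple. The constant $C$ is independent of $K$, $A$ and $\sg$.
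\end{lem}

\begin{lem}\label{broad}
For every $\e>0$ there is an integer $A$ with the following property. Let
$\psi$ be normalized, and let $\chi_1,\dots,\chi_A$ be pairwise transverse
$K$-cutoffs. Then for $p\in\{2,\frac{10}3\}$, $R\ge1$, $\mu\in\M(R)$ and
$f_i\in L^2(\R^2)$,
$$
\int\min_{1\le i\le A}|E_\psi(\chi_if_i)|^p\,d\mu
\le C_{\e,K}R^{\kappa_p+\e}\max_i\|f_i\|_2^p .
$$
\end{lem}

It is essential that $A$ does not depend on $K$.

\subsection{A primary reduction}
If $\widehat f(\xi)=\la^{-d/2}g(\xi/\la)$ and $\phi=|\xi|^\al$, then
$\|f\|_2=\|g\|_2$ and
\begin{equation}\label{scale}
U(t)f(x)=(2\pi)^{-d/2}\la^{d/2}E_\phi g(\la x,\la^\al t).
\end{equation}

We show that Theorem \ref{thm3} implies \eqref{maxp} for $s>s_p$. Let
$0<\al<1$. At $\xi=(1,0)$ we have $D^2\phi=\al\,\mathrm{diag}(\al-1,1)$. The
null directions are $e=(1,\pm\sqrt{1-\al})$, and
$$
|\xi+re|^\al=1+\al r-\tfrac13\al(1-\al)(2-\al)r^3+O(r^4).
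$$
By rotation and homogeneity, \eqref{hyp} holds on
$\Omega=\{\frac12\le|\xi|\le2\}$.

For a measurable $t:\R^2\to[0,R]$, the image of $\pi^{-1}dx$ under
$x\mapsto(x,t(x))$ belongs to $\M(R)$. So Theorem \ref{thm3} bounds
$\sup_{0<t<R}|E_\phi g|$ in $L^p(\R^2)$. Taking $R=\la^\al$ in \eqref{scale},
we get
$$
\Bigl\|\sup_{0<t<1}|U(t)f|\Bigr\|_{L^p(\R^2)}\lesssim\la^{s_p+\e}\|f\|_2,
\qquad\supp\widehat f\subset\la\Omega,\quad\la\ge1 .
$$
If $\supp\widehat f\subset B(0,1)$, the maximal function is at most
$|f|+\int_0^1|\partial_tU(t)f|\,dt$, so it is $O(\|f\|_2)$ in $L^2$. It is
also $O(\|f\|_2)$ in $L^\infty$. Summing over dyadic $\la$ gives \eqref{maxp}.

\section{Proof of the main results}

\subsection{The proof of Theorem \ref{thm3}}
By H\"older's inequality and the bound $\|E_\phi f\|_\infty\lesssim\|f\|_2$,
it suffices to take $p\in\{2,\frac{10}3\}$. Fix $\e$ and $R$, and take $A$
from Lemma \ref{broad}. Let $Q(\sg)$ be the least constant such that
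$$
\int|E_\phi f|^pd\mu\le Q(\sg)\|f\|_2^p
$$
for all $\mu\in\M(R)$ and all $f$ supported in $\Xi(\sg)$. Squares of side
$c_0$ are admissible, so we need $Q(\sg)\lesssim R^{\kappa_p+2\e}$ for these.
We may assume $Rc_0^2\ge1$, the other case being covered by \eqref{stop}
below.

Let $\sg$ be an admissible $a\times b$ rectangle, say with $a\ge b$. Put
$$
g(\eta)=|\det M|^{1/2}f(\xi_0+M\eta),\qquad
\Lambda(x,t)=\bigl(M^{\mathsf T}(x+t\nabla\phi(\xi_0)),\,\theta abt\bigr).
$$
Then $\|g\|_2=\|f\|_2$ and
$|E_\phi f|\simeq(ab)^{1/2}|E_{\phi_\sg}g\circ\Lambda|$. The preimage under
$\Lambda$ of a ball of radius $r\ge1$ lies in a boundedly sheared box with
sides $O(\frac ra)$, $O(\frac rb)$, $O(\frac r{ab})$. This box is covered by
$O(a/b^2)$ balls of radius $r/a$, so its $\mu$-measure is $O(r^2/(ab^2))$.
Admissibility gives $b\ge(ab)^{2/3}$. Hence
$$
\Lambda_*\mu=C|\sg|^{-5/3}\mu',\qquad\mu'\in\M(CR|\sg|).
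$$
Consequently an $L^p(\mu')$ estimate for $E_{\phi_\sg}$ transfers to $E_\phi$
with a factor $C|\sg|^{p/2-5/3}=C|\sg|^{-\kappa_p}$ in the $p$-th power.

If $R|\sg|\le1$, then $|E_{\phi_\sg}g|\lesssim\zeta*|\check g|$ on the support
of $\mu'$. So \eqref{young} yields
\begin{equation}\label{stop}
Q(\sg)\lesssim|\sg|^{-\kappa_p}.
\end{equation}

If $R|\sg|\ge1$, we use Lemma \ref{decomp}. The rescaled version of $f_\tau$
is unchanged by multiplication by $\chi_\tau$. By Lemma \ref{broad}, each of
the at most $K^{2A}$ minima in \eqref{pointwise} contributes
$$
C_{\e,K}|\sg|^{-\kappa_p}(R|\sg|)^{\kappa_p+\e}\|f\|_2^p
\le C_{\e,K}R^{\kappa_p+\e}\|f\|_2^p .
$$
Also $\sum_{\sg'\in\mathcal F(\sg)}\|f_{\sg'}\|_2^p\le3\|f\|_2^p$. Therefore
\begin{equation}\label{rec}
Q(\sg)\le C_{\e,K}R^{\kappa_p+\e}+CA^{2p}\max_{\sg'\in\mathcal F(\sg)}Q(\sg').
\end{equation}
Choose $K$ so that $CA^{2p}\le K^\e$. Iterate \eqref{rec} until the area
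first drops below $1/R$. This takes at most $1+\log R/\log K$ steps. The last
rectangle has area at least $K^{-2}R^{-1}$, so \eqref{stop} bounds its
constant by $C_KR^{\kappa_p}$. Thus $Q(\sg)\lesssim_\e R^{\kappa_p+2\e}$.
\qed

\subsection{The example for $0<\al<1$}\label{s:knapp}
Let $d\ge2$, $\phi=|\xi|^\al$ and $e=(1,\sqrt{1-\al},0,\dots,0)$. Let $g$ be
the characteristic function of the set of points
$$
\xi=(1,0,\dots,0)+\eta_1e+(0,\eta_2,\dots,\eta_d)
$$
with $|\eta_1|\le cR^{-1/3}$, $|\eta_2|\le cR^{-2/3}$, and $|\eta_j|\le c/R$
for $j\ge3$. Since $e$ is null, $|\xi|^\al=1+\al\eta_1+O(c/R)$ on this set.
Let
$$
Y=\{x:\ -\al R<x\cdot e<0,\ |x_2|<R^{2/3},\ |x_j|<R\text{ for }j\ge3\}.
$$
For $x\in Y$ take $t=-x\cdot e/\al\in(0,R)$. The phase
$x\cdot\xi+t|\xi|^\al$ is then constant up to $O(c)$ on $\supp g$. For small
$c$ this gives
\begin{equation}\label{knapp}
\sup_{0<t<R}|E_\phi g(x,t)|\gtrsim R^{-\frac{d-1}2}\|g\|_2\quad(x\in Y),
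\qquad|Y|\simeq R^{d-\frac13}.
\end{equation}

Take $d=2$ and $R=\la^\al$ in \eqref{scale}. For large $\la$ we have
$\la^{-1}Y\subset B(0,1)$. So the local version of \eqref{maxp} forces
$s\ge1-\frac2p+\al(\frac5{3p}-\frac12)$. Taking for $g$ a fixed bump function
and letting $t\to0$ forces $s\ge1-\frac2p$. This completes the proof of
Theorem \ref{thm1}. \qed

\subsection{The proof of Theorem \ref{thm2}}\label{s:convex}
After a dilation of time we may take $\phi=|\xi|^\al/\al$. Let
$\beta=\al/(\al-1)>1$ and
$$
h(y)=\tfrac1\beta(1+y^2)^{\beta/2},\qquad
\gamma(y)=(1+y^2)^{\beta/2-1}(1,y,0,\dots,0).
$$
Then $\nabla\phi(\gamma)=(1,y,0,\dots,0)$, $\gamma_2=h'$ and
$\phi(\gamma)=(\beta-1)h$. With $q=(\beta-1)y^2$,
\begin{equation}\label{hder}
h''=(1+y^2)^{\beta/2-2}(1+q),\qquad
h'''=(\beta-2)\,y\,(1+y^2)^{\beta/2-3}(3+q).
\end{equation}
Introduce the plane curve $\Gamma=(\gamma_2,\phi(\gamma)-\gamma_1)$. It
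satisfies $\Gamma'=h''\cdot(1,y)$ and
\begin{equation}\label{phase}
x\cdot\gamma+t\phi(\gamma)=(x_1+t)\gamma_1+(x_2,t)\cdot\Gamma .
\end{equation}

\smallskip
$\bullet$ \textbf{A point of zero affine curvature.}
Put $G=(h'')^{-1/3}$. From \eqref{hder}, $G''(0)=2-\beta$. For large $y$, $G$
equals $y^m$ times a convergent series in $y^{-2}$ with positive constant term,
where $m=(2-\beta)/3<1$. If $\beta\ne2$, then $G''$ eventually has the sign of
$m(m-1)$, which is opposite to that of $G''(0)$. If $\beta=2$, then $G=1$.
In either case $G''(y_0)=0$ for some $y_0>0$.

Let $l$ be the parameter which vanishes at $y_0$ and satisfies
$\frac d{dl}=G^2\frac d{dy}$. Denoting $l$-derivatives by dots, we find
$$
\dot\Gamma=G^{-1}(1,y),\qquad\ddot\Gamma=G\,(0,1)-G'(1,y),\qquad
\dddot\Gamma=-G^3G''\,\dot\Gamma .
$$
So at $l=0$ the third derivative of $\Gamma$ vanishes, and the fourth is a
multiple of $\dot\Gamma$. For a suitable constant $c_4$, the parameter
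$r=l+c_4l^4$ has $r^2=l^2+O(l^5)$ and
\begin{equation}\label{osc}
\Gamma=\Gamma|_{l=0}+r\,\dot\Gamma|_{l=0}+\tfrac12r^2\,\ddot\Gamma|_{l=0}+O(|r|^5).
\end{equation}
From now on $\gamma$ is regarded as a function of $r$. By \eqref{phase} and
\eqref{osc},
\begin{equation}\label{taylor}
x\cdot\gamma(r)+t\phi(\gamma(r))=\Theta_0+r\Theta_1+r^2\Theta_2
+O\bigl(|x_1+t||r|^3+(|x_2|+|t|)|r|^5\bigr),
\end{equation}
where the Taylor coefficients $\Theta_j$ are linear functions of $(x,t)$.

We claim that $\partial_t\Theta_1=(\beta-1)\dot h$ and
$\partial_t\Theta_2=\frac12(\beta-1)\ddot h$ are positive. Indeed,
$\dot h=G^2h'>0$ at $y_0$, and \eqref{hder} gives
$$
\ddot h=G^4h''\Bigl(1-\frac23\,\frac{h'h'''}{(h'')^2}\Bigr),\qquad
\frac{h'h'''}{(h'')^2}=\frac{\beta-2}{\beta-1}\cdot\frac{q(3+q)}{(1+q)^2}<\frac32 .
$$

\smallskip
$\bullet$ \textbf{The initial datum.}
Let $r_n=nR^{-1/4}$ for $1\le n\le cR^{1/20}$, so that $r_n\le cR^{-1/5}$. Let
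$g$ be the characteristic function of the union of the boxes
$$
\gamma(r_n)+\{\eta:\ |\eta_1|\le cR^{-1/2},\ |\eta_j|\le c/R\text{ for }j\ge2\}.
$$
They are disjoint because $\dot\gamma_2\ne0$. Hence
$|\supp g|\simeq R^{\frac1{20}+\frac12-d}$.

Let $Y=[-2R,-R]\times[-R,R]^{d-1}$ and fix $x\in Y$. Since
$\partial_t\Theta_2\ne0$, there is $t_1$ with
$$
|x_1+t_1|\lesssim R^{1/2},\qquad\Theta_2(x,t_1)\in2\pi R^{1/2}\Z .
$$
Since $\partial_t\Theta_1\ne0$, there is $t$ with
$$
|t-t_1|\lesssim R^{1/4},\qquad\Theta_1(x,t)\in2\pi R^{1/4}\Z .
$$
These implicit constants do not depend on $c$, and $0<t<3R$ for large $R$.
At $(x,t)$ we have $r_n\Theta_1\in2\pi\Z$ and
$r_n^2\Theta_2\in2\pi\Z+O(R^{\frac14-\frac25})$. The error in \eqref{taylor}
is $O(R^{-1/10}+c^5)$. Moving from $\gamma(r_n)$ to $\gamma(r_n)+\eta$ inside
a box changes the phase by
$$
(x_1+t)\eta_1+O\Bigl(R\sum_{j\ge2}|\eta_j|+R|\eta|^2\Bigr)=O(c).
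$$
So, for small $c$ and large $R$, the phase is within $1$ of $\Theta_0$ modulo
$2\pi$ on all of $\supp g$. It follows that
\begin{equation}\label{convex}
\sup_{0<t<3R}|E_\phi g(x,t)|\gtrsim|\supp g|^{1/2}\|g\|_2
\simeq R^{\frac{11}{40}-\frac d2}\|g\|_2,\qquad x\in Y .
\end{equation}
Apply \eqref{scale} with $\la=3dR$. Then $\la^{-1}Y$ is a fixed subset of
$B(0,1)$ of positive measure, and the times used are $O(\la^{1-\al})$. Thus
\eqref{max} forces $s\ge\frac{11}{40}$. \qed

\subsection{The proof of Corollary \ref{cor}}
Only (ii) needs proof, and we may assume $s\ge0$. It suffices to find
functions $f_k$ with compact Fourier support, and numbers $T_k\to0$, such that
$\|f_k\|_{H^s}\to0$ and
\begin{equation}\label{large}
\Bigl|\Bigl\{x\in B(0,1):\sup_{0<t<T_k}|U(t)f_k(x)|\ge1\Bigr\}\Bigr|\ge c>0 .
\end{equation}
Indeed, by uniform continuity \eqref{large} persists, with $\frac12$ in place
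of $1$, when $t$ is restricted to a finite subset of $(0,T_k)$. These finite
sets together form a sequence $t_n\to0$. The map $f\mapsto\sup_n|U(t_n)f|$ is
then not continuous in measure at $0\in H^s$. By Banach's continuity
principle, it is infinite on a set of positive measure for some $f\in H^s$.

For $\al>1$, suitable multiples of the data in \S\ref{s:convex} satisfy
\eqref{large}, by \eqref{convex}.

For $\al<1$, use \S\ref{s:knapp} with $R=\la^{\al-\e}$, where
$s<(\al-\e)/3$. By \eqref{knapp} there is $f$ of frequency $\simeq\la$ with
$\sup_{0<t<\la^{-\e}}|U(t)f|\ge1$ on $Y'=\la^{-1}Y$ and
$\|f\|_2^2\lesssim R^{-2/3}|Y'|$. Place $\simeq|Y'|^{-1}$ disjoint translates
of $Y'$ in $B(0,1)$. Add the corresponding translates of $f$ with independent
random signs. At each point of these sets the maximal function of the sum is
at least $1$ with probability at least $\frac12$, as one sees by flipping one
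sign. The expected squared $H^s$ norm of the sum is $O(\la^{2s}R^{-2/3})$,
which tends to zero. By Markov's inequality, some choice of signs has both
required properties. \qed

\section{Proof of Lemma \ref{decomp}}

\subsection{The pairs that are not transverse}
This is the only place where the second condition in \eqref{hyp} is used.

\begin{lem}\label{geom}
Let $\sg$ be an admissible $a\times b$ rectangle and $\psi=\phi_\sg$. Suppose
that $(u,v),(u',v')\in[-1,2]^2$ and
$\Delta(\Xi_\sg(u,v),\Xi_\sg(u',v'))<1/K$. Then
$$
|v-v'|+\frac{a^2}b|u-u'|\lesssim\frac1K\qquad\text{or}\qquad
|u-u'|+\frac{b^2}a|v-v'|\lesssim\frac1K .
$$
\end{lem}

\begin{proof}
The implicit constants in this proof are independent of $c_0$. Let $e$ attain
the minimum defining $\Delta$. Since $\psi$ is normalized and
$\partial_e^2\psi$ is small at a point, $e$ is close to a coordinate axis. By
symmetry we may replace $e$ by $(1,m)$ with $|m|\le\frac1{10}$.

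Let $n(u,v)$ be the slope of the null vector $\partial_u\Xi_\sg(u,v)$. It is
$O(c_0)$ by \eqref{close}. The function $y\mapsto D^2\psi[(1,y),(1,y)]$
vanishes at $y=n$ and has derivative at least $1$ on $[-\frac12,\frac12]$.
Hence
\begin{equation}\label{mn}
|m-n(u,v)|+|m-n(u',v')|\lesssim1/K .
\end{equation}
We have $n(u,v)=\frac ab\,\nu(u_0+au,v_0+bv)$, where $\nu$ is the slope of
$\Xi_u$ in the basis $\Xi_u(u_0,v_0)$, $\Xi_v(u_0,v_0)$. By \eqref{bend},
$|\nu_u|\simeq1$ on the relevant rectangle, and clearly $|\nu_v|\lesssim1$.
Therefore
$$
|n_u|\simeq a^2/b,\qquad|n_v|\lesssim a\le c_0 .
$$
Combining this with \eqref{mn} gives
\begin{equation}\label{ndiff}
\frac{a^2}b|u-u'|\simeq|n(u',v)-n(u,v)|\lesssim\frac1K+c_0|v-v'| .
\end{equation}
As $n$ is monotone in $u$, we also have $|m-n|\lesssim K^{-1}+c_0|v-v'|$ on
the whole segment from $(u,v)$ to $(u',v)$.

Consider $\Phi=(1,m)\cdot(\nabla\psi)\circ\Xi_\sg$. By \eqref{close},
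$\Phi_v=D^2\psi[(1,m),\partial_v\Xi_\sg]\ge\frac12$. Since
$\partial_u\Xi_\sg$ is null and parallel to $(1,n)$,
$$
|\Phi_u|=\bigl|D^2\psi[(0,m-n),\partial_u\Xi_\sg]\bigr|\lesssim|m-n| .
$$
By hypothesis $|\Phi(u',v')-\Phi(u,v)|\lesssim1/K$. Passing through $(u',v)$,
we get $|v-v'|\lesssim K^{-1}+c_0|v-v'|$. For small $c_0$ this gives
$|v-v'|\lesssim1/K$, and \eqref{ndiff} finishes the proof.
\end{proof}

\subsection{The decomposition}
Let $a'$ be the largest dyadic number with $a'\le a$ and $a'^2\le c_0b/K$.
Admissibility of $\sg$ gives $a'\ge a/K$, and so
$(b/K)^2\le c_0a/K^2\le c_0a'$. Thus $\sg$ is partitioned into admissible
$a'\times\frac bK$ rectangles, which we call \emph{rows}. Define
\emph{columns} by exchanging the two variables. Let $\mathcal F(\sg)$ consist
of the rows, the columns and the caps. Caps are admissible too, and all the
areas lie in the stated range. Rows and columns are unions of caps, and a row
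meets a column in at most one cap.

Either $a'=a$, or $4a'^2>c_0b/K$. In both cases
$\min\{1,b/(Ka^2)\}\lesssim a'/a$, with a constant that now depends on $c_0$.
By Lemma \ref{geom}, the caps that are not transverse to a given cap $\tau$
lie in $O(1)$ rows and $O(1)$ columns. They include $\tau$ itself.

Fix a point $z$. Choose $\tau_1,\tau_2,\dots$ successively, so that $\tau_i$
maximizes $|E_\phi f_\tau(z)|$ among the caps transverse to all those already
chosen. Stop after $A$ choices, or earlier if no cap is available. Let $V$ be
the union of the $O(A)$ rows and columns associated with the chosen caps.

If the process stopped early, then $V=\sg$. Otherwise every cap outside $V$
satisfies
$$
|E_\phi f_\tau(z)|\le|E_\phi f_{\tau_A}(z)|=\min_i|E_\phi f_{\tau_i}(z)|,
$$
and these caps account for the first term of \eqref{pointwise}. Finally,
$\mathbf1_V$ is the sum of the characteristic functions of its chosen rows and
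columns, minus those of the $O(A^2)$ caps in which a chosen row meets a chosen
column. This gives the second term. \qed

\section{Proof of Lemma \ref{broad}}

Fix $\psi$ and $\chi_1,\dots,\chi_A$, and write $E_if=E_\psi(\chi_if)$. Fix
$0<\de<\frac1{100}$ and $3<p\le\frac{10}3$. In this section implicit constants
may depend on $K$, $A$, $\de$ and $p$, but the constants in exponents $O(\de)$
are absolute. We may assume that $R$ is large. A quantity is \emph{negligible}
if it is $O_N(R^{-N})$ for every $N$.

\subsection{Wave packets and the tools we quote}
Take a smooth partition of unity at scale $R^{-1/2}$, expand each piece of $f$
in a Fourier series, and multiply the terms by a slightly larger bump
function. This gives the usual decomposition $f=\sum_Tf_T$, indexed by
$(\xi_T,y_T)\in R^{-1/2}\Z^2\times R^{1/2}\Z^2$. Here $f_T$ is supported
within $O(R^{-1/2})$ of $\xi_T$. For every family $\TT$ of indices,
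$$
\Bigl\|\sum_{T\in\TT}f_T\Bigr\|_2^2\lesssim\sum_{T\in\TT}\|f_T\|_2^2
\lesssim\|f\|_2^2 .
$$
For $|t|\le3R$, integration by parts gives
\begin{equation}\label{decay}
|E_if_T(x,t)|\lesssim_NR^{-1/2}\|f_T\|_2
\bigl(1+R^{-1/2}|x-y_T+t\nabla\psi(\xi_T)|\bigr)^{-N}.
\end{equation}
When working with $E_i$ we keep only those $T$ with $\chi_if_T\ne0$. We
identify $T$ with the open cylinder of radius $R^{1/2+\de}$ about the line
$x=y_T-t\nabla\psi(\xi_T)$, and $cT$ has $c$ times this radius. If
$\|f\|_2\le1$, then at any point with $|t|\le3R$ the sum of $|E_if_T|$ over the
tubes not containing that point is negligible.

We use three published results.

\smallskip
\noindent\textbf{(D)} (Bourgain and Demeter \cite{BD}.) Let $I$ run over
disjoint intervals of length $1/J$ in $[-1,1]$. Suppose that $F_I$ is a
function on $\R^2$ with Fourier support in
$\{(\eta,\tau):\eta\in I,\ |\tau-\eta^2|\le J^{-2}\}$. Then
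$\|\sum_IF_I\|_6\le C_\e J^\e(\sum_I\|F_I\|_6^2)^{1/2}$ for all $\e>0$.

\smallskip
\noindent\textbf{(P)} (Guth \cite[Corollary 1.7]{G1}.) Let $w\ge0$ be
integrable on $\R^3$ and let $D\ge1$. There is a nonzero polynomial $P$ of
degree at most $D$, a product of nonsingular polynomials, such that the
complement of its zero set $Z$ is a disjoint union of $\simeq D^3$ open sets
$O_l$ whose integrals $\int_{O_l}w$ agree up to a factor $2$. The nonsingular
points are dense in $Z$.

\smallskip
\noindent\textbf{(T)} (Guth \cite[Lemma 3.5]{G1}.) Let $W$ be the open
$R^{1/2+\de}$-neighborhood of this set $Z$. Cover $B_R$ by $O(R^{3\de})$
boundedly overlapping balls $B^j$ of radius $R^{1-\de}$. A tube $T$ meeting
$W\cap B^j$ is \emph{tangent in $B^j$} if it makes an angle at most
$R^{-1/2+2\de}$ with $T_zZ$ at every nonsingular $z\in Z\cap2B^j\cap10T$.
Otherwise it is \emph{crossing in $B^j$}. Each tube is crossing in at most
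$CD^C$ of the balls.

\subsection{Two auxiliary lemmas}
The first lemma treats wave packets which, at each point, are coplanar in a
plane that is not asymptotic. The plane may vary from point to point.

\begin{lem}\label{planar}
Let $\|f\|_2\le1$, $\mu\in\M$ and $X\subset B_R$, and let $\TT$ be a family of
tubes. Suppose that for each $z\in X$ there are a unit vector $e\in\R^2$ and
$c\in\R$ such that every $T\in\TT$ with $z\in2T$ satisfies
\begin{equation}\label{copl}
|\partial_e\psi(\xi_T)-c|\lesssim R^{-1/2+2\de},\qquad
|\partial_e^2\psi(\xi_T)|\ge\frac1{4K}.
\end{equation}
Then
$$
\int_X\Bigl|\sum_{T\in\TT}E_if_T\Bigr|^2d\mu\lesssim
R^{-\frac13+O(\de)}\Bigl(1+\sup_{T\in\TT}\mu(X\cap2T)\Bigr)^{2/3}.
$$
\end{lem}

\begin{proof}
Replace $\mu$ by its restriction to $X$. Let $J\simeq R^{\de/10}$ be dyadic
and let $L=R^{\de^2}$. Let $n$ be the largest integer with
$J^{-n}\ge R^{-1/2+2\de}$, so that $n\lesssim1/\de$ with an absolute constant.
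For a dyadic square $\om$ of side $\rho=J^{-j}$, $2\le j\le n$, with center
$\xi_\om$, put
$$
F_\om=\sum_{T\in\TT,\ \xi_T\in\om}E_if_T .
$$
Tile $\R^3$ by translates $\Pi$ of
$\{|x+t\nabla\psi(\xi_\om)|_\infty\le J^2/\rho,\ |t|\le J^2/\rho^2\}$. We call
these the $\om$-tiles, and define
$$
S_j=\sum_{\om\text{ of side }J^{-j}}\ \sum_{\Pi\text{ an }\om\text{-tile}}
\|F_\om\|_{L^6(3\Pi)}^2\,\mu(3\Pi)^{2/3}.
$$
Only $R^{O(1)}$ terms are nonzero, so negligible errors may be summed.

If $\mu(3\Pi)>0$, then $L\Pi\subset\{|t|\le3R\}$. Moreover, if $\xi_T\in\om$,
the vector $x+t\nabla\psi(\xi_T)$ varies by $O(LJ^2/\rho)\le R^{1/2}$ on
$L\Pi$. Hence
\begin{equation}\label{inside}
\xi_T\in\om,\quad T\cap L\Pi\ne\emptyset\quad\Longrightarrow\quad L\Pi\subset2T .
\end{equation}

\smallskip
$\bullet$ \textbf{The first scale.}
For $j=2$ there are $O(J^4)$ squares, and $\mu(\Pi)\lesssim J^{12}$. The
function $F_\om$ is bounded and has bounded Fourier support, so it is
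reproduced by convolution with a fixed Schwartz function. Thus
$\sup_\Pi|F_\om|\lesssim\|F_\om\|_{L^6(3\Pi)}$ up to a negligible error. By
Cauchy--Schwarz, the integral to be estimated is $\lesssim R^{O(\de)}S_2$, up
to a negligible error.

\smallskip
$\bullet$ \textbf{From one scale to the next.}
Let $j<n$ and $\mu(3\Pi)>0$, and let $\om'$ run over the dyadic subsquares of
$\om$ of side $\rho/J$. We claim that, up to a negligible error,
\begin{equation}\label{dec}
\|F_\om\|_{L^6(3\Pi)}^2\lesssim L\sum_{\om'}\|F_{\om'}\|_{L^6(L\Pi)}^2 .
\end{equation}
Let $F_{\om'}^\Pi$ be the part of $F_{\om'}$ formed by the tubes that meet
$L\Pi$. It is bounded, and differs negligibly from $F_{\om'}$ on $L\Pi$. We may
assume that there is at least one such tube. Pick $z\in X\cap3\Pi$. By
\eqref{inside}, all these tubes satisfy \eqref{copl} with the same $e$ and $c$.

Put $\HH=D^2\psi(\xi_\om)$, so that $|\HH[e,e]|\ge\frac1{5K}$. Let $e^*$ be a
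unit vector with $\HH[e,e^*]=0$. Then
$$
|\det(e,e^*)|=\frac{|\HH[e,e]|}{|\HH e|}\gtrsim1,\qquad
|\HH[e^*,e^*]|=\frac{|\det\HH|\det(e,e^*)^2}{|\HH[e,e]|}\gtrsim1 .
$$
For the frequency $(\xi,\tau)$ dual to $(x,t)$, use the affine coordinates
given by
$$
\xi=\xi_\om+\rho(\eta_1e+\eta_2e^*),\qquad
\tau=\psi(\xi_\om)+\nabla\psi(\xi_\om)\cdot(\xi-\xi_\om)+\rho^2\eta_3 .
$$
Take a Schwartz function $\varphi$ adapted to $\Pi$, with $|\varphi|\ge1$ on
$3\Pi$, such that multiplication by $\varphi$ enlarges Fourier supports by
$O(J^{-2})$ in these coordinates. Since $\rho\le J^{-2}$, Taylor's formula shows
that on the Fourier support of $\varphi F_{\om'}^\Pi$,
$$
\eta_3=\tfrac12\HH[e,e]\eta_1^2+\tfrac12\HH[e^*,e^*]\eta_2^2+O(J^{-2}).
$$
Also
$\partial_e\psi(\xi)=\partial_e\psi(\xi_\om)+\rho\,\HH[e,e]\eta_1+O(\rho^2)$ and
$R^{-1/2+2\de}\le\rho/J$. So \eqref{copl} gives $\eta_1=\bar\eta+O(1/J)$ on all
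these supports, for a single number $\bar\eta$. Consequently
$$
\eta_3-\HH[e,e]\bar\eta\,\eta_1=\text{const}+\tfrac12\HH[e^*,e^*]\eta_2^2+O(J^{-2}).
$$
The projections of these supports to the $\eta_2$-axis lie in boundedly
overlapping intervals of length $O(1/J)$. After a linear change of variables
we may therefore apply (D) on parallel planes. We then integrate in the third
variable, using Minkowski's inequality. This gives
$$
\Bigl\|\sum_{\om'}\varphi F_{\om'}^\Pi\Bigr\|_6^2\lesssim
L\sum_{\om'}\|\varphi F_{\om'}^\Pi\|_6^2 .
$$
Since $\varphi$ decays rapidly off $L\Pi$, \eqref{dec} follows.

Now fix $\om'$, and assign each $\om$-tile $\Pi$ to an $\om'$-tile $\Pi'$
containing its center. As $L$ is much smaller than $J$, we have
$L\Pi\subset3\Pi'$. The boxes $L\Pi$ overlap $O(L^3)$ times, so H\"older's
inequality gives
$$
\sum_{\Pi\text{ assigned to }\Pi'}\|F_{\om'}\|_{L^6(L\Pi)}^2\mu(3\Pi)^{2/3}
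\lesssim L\,\|F_{\om'}\|_{L^6(3\Pi')}^2\mu(3\Pi')^{2/3}.
$$
Thus $S_j\lesssim L^2S_{j+1}$ up to a negligible error. The total loss is
$L^{2n}=R^{O(\de)}$.

\smallskip
$\bullet$ \textbf{The last scale.}
For $j=n$ we have $\rho=R^{-1/2+O(\de)}$ and $|\Pi|=R^{2+O(\de)}$. Each $3\Pi$
meets $R^{O(\de)}$ tubes with $\xi_T\in\om$. Each such tube meets $R^{O(\de)}$
of the boxes $3\Pi$ of positive measure, and these lie in $2T$ by
\eqref{inside}. So \eqref{decay} yields, up to a negligible error,
$$
S_n\lesssim R^{O(\de)}\sum_{T\in\TT}R^{2/3}R^{-1}\|f_T\|_2^2\,\mu(2T)^{2/3}.
$$
This proves the lemma.
\end{proof}

\begin{lem}\label{three}
For three distinct indices, say $i=1,2,3$, let $\|f_i\|_2\le1$ and
$F_i=\sum_{T\in\TT_i}E_if_{i,T}$. Let $Y$ be a union of lattice cubes $Q$ of
side $R^{1/2}$. Suppose that for each $Q$ there is a plane which makes an angle
at most $R^{-1/2+2\de}$ with every $T\in\TT_1\cup\TT_2\cup\TT_3$ such that $2T$
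meets $Q$. Then for $\mu\in\M$,
$$
\int_{Y\cap B_R}\min_{i=1,2,3}|F_i|^3\,d\mu\lesssim R^{O(\de)} .
$$
\end{lem}

\begin{proof}
Fix $Q$. The direction of $T$ is $(-\nabla\psi(\xi_T),1)$. So if there is any
tube with $2T\cap Q\ne\emptyset$, the plane has a normal $(e,c)$ with $|e|=1$
and $|c|\lesssim1$, and all such tubes satisfy the first condition in
\eqref{copl}. Call $i$ \emph{bad} for $Q$ if one of these tubes in $\TT_i$
violates the second condition.

Two bad indices would produce points in the supports of two different cutoffs
with $\Delta\le\frac1{2K}+O(R^{-1/2+2\de})<\frac1K$. This contradicts
transversality, so at most one index is bad. After splitting $Y$ into three
parts, we may assume that $1$ and $2$ are never bad.

Let $X$ be the subset of $Y\cap B_R$ where $\min(|F_1|,|F_2|)\ge\la$, and let
$m=\mu(X)$. Since $|F_i|\lesssim1$ and $\mu(B_R)\le R^2$, it suffices to prove
$\la^3m\lesssim R^{O(\de)}$ and to sum over dyadic $\la$ with
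$R^{-1}\le\la\lesssim1$. We may assume $m\ge1$.

Choose $T^1,\dots,T^k\in\TT_1$ successively, for as long as possible, so that
each $2T^l$ contains a part of $X$ of measure at least $(Rm)^{1/2}$ that has
not been covered before. Then $k\le(m/R)^{1/2}$. Let $X_2$ be the covered part
of $X$ and let $X_1=X\setminus X_2$. By construction,
$$
\mu(X_1\cap2T)\le(Rm)^{1/2},\qquad T\in\TT_1 .
$$
If $T\in\TT_2$, then $T$ and $T^l$ make an angle $\gtrsim1/K$, by \eqref{sep}.
So $2T\cap2T^l$ has diameter $O(R^{1/2+\de})$, and
$$
\mu(X_2\cap2T)\lesssim kR^{1+2\de}\le R^{2\de}(Rm)^{1/2},\qquad T\in\TT_2 .
$$
Apply Lemma \ref{planar} to $F_1$ on $X_1$ and to $F_2$ on $X_2$. We obtain
$$
\la^2m\lesssim R^{-\frac13+O(\de)}(Rm)^{1/3}=R^{O(\de)}m^{1/3},
$$
which is the required bound.
\end{proof}

\subsection{An iterative formula}
For $1\le k\le A$, let $\CC_k(R)$ be the least constant such that
\begin{equation}\label{Ck}
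\int_B\min_{i\in I}|E_if_i|^p\,d\mu\le\CC_k(R)\max_{i\in I}\|f_i\|_2^p
\end{equation}
for all $I\subset\{1,\dots,A\}$ with $|I|=k$, all balls $B$ of radius $R$, all
$f_i\in L^2$, and all absolutely continuous $\mu\in\M$. Trivially
$\CC_k(R)\lesssim R^2$.

\begin{lem}\label{iter}
There is an absolute constant $C_0$ such that, for $3\le k\le A$,
$$
\CC_k(R)\lesssim\CC_{k-2}(R^{1-\de})+R^{C_0\de}.
$$
\end{lem}

\begin{proof}
Modulating the $f_i$, we may assume $B=B_R$, and we normalize $\|f_i\|_2\le1$.
Let $\mathcal I$ be the left side of \eqref{Ck}. Apply (P) to the density of
$\mathbf1_B\min_{i\in I}|E_if_i|^p\,d\mu$, with a degree $D$ to be chosen. Each
$O_l$ carries $O(D^{-3}\mathcal I)$ of the integral.

\smallskip
$\bullet$ \textbf{The cells.}
Let $f_{i,l}$ be the sum of the $f_{i,T}$ for which $T$ meets $O_l\setminus W$.
The axis of such a tube enters $O_l$, and a line enters at most $D+1$ of these
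sets. Hence $\sum_l\|f_{i,l}\|_2^2\lesssim D$.

For a large constant $C_1$, only $O(D^3/C_1)$ indices $l$ have
$\max_i\|f_{i,l}\|_2^2>C_1D^{-2}$. Fix $C_1$, independently of $D$, so that
these cells carry at most $\mathcal I/2$. On each remaining set
$B\cap O_l\setminus W$ we may replace $f_i$ by $f_{i,l}$ with a negligible
error. By the definition of $\CC_k(R)$, these sets carry at most
$$
CD^3(C_1D^{-2})^{p/2}\CC_k(R)+O(1)
$$
in total. As $p>3$, we can fix $D$, independently of $R$, so that the first
term is at most $\frac14\CC_k(R)$. Thus
\begin{equation}\label{cells}
\mathcal I\le\tfrac12\CC_k(R)+2\int_{W\cap B}\min_{i\in I}|E_if_i|^pd\mu+O(1).
\end{equation}

\smallskip
$\bullet$ \textbf{The wall.}
Let $f_{i,j}^{\rm tan}$ and $f_{i,j}^{\rm cr}$ collect the wave packets of
$f_i$ whose tubes are tangent and crossing in $B^j$, respectively. On
$W\cap B\cap B^j$ we have $E_if_i=E_if_{i,j}^{\rm tan}+E_if_{i,j}^{\rm cr}$ up
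to a negligible error. At each point, either the tangent term is the larger
one for at least three indices, or the crossing term is the larger one for at
least $k-2$ indices. So, up to a negligible error,
$$
\min_{i\in I}|E_if_i|\le
2\max_{\substack{I'\subset I\\|I'|=k-2}}\min_{i\in I'}|E_if_{i,j}^{\rm cr}|
+2\max_{\substack{I'\subset I\\|I'|=3}}\min_{i\in I'}|E_if_{i,j}^{\rm tan}| .
$$
By (T), $\sum_j\|f_{i,j}^{\rm cr}\|_2^2\lesssim1$. Since $p\ge2$, the first
terms contribute $O(\CC_{k-2}(R^{1-\de}))$ after summation in $j$.

For the second terms, let $Q$ be a lattice cube of side $R^{1/2}$ that meets
$W\cap B^j$. Choose a nonsingular $z_Q\in Z$ within $2R^{1/2+\de}$ of every
point of $Q$. If $T$ is tangent in $B^j$ and $2T$ meets $Q$, then
$z_Q\in2B^j\cap10T$. So $T$ makes an angle at most $R^{-1/2+2\de}$ with
$T_{z_Q}Z$, and Lemma \ref{three} applies. The functions are bounded and
$p>3$, so each of the $O(R^{3\de})$ balls contributes $O(R^{O(\de)})$.

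Insert these bounds in \eqref{cells} and take the supremum over all data.
Since $\CC_k(R)$ is finite, it can be absorbed on the left.
\end{proof}

\subsection{Iteration and the end of the proof}
Let $0<\e<\frac13$ and $p=3+\e$. Choose $\de$ with $C_0\de\le\e$, and then $l$
with $2(1-\de)^l\le\e$. Put $A=2l+1$. These choices do not involve $K$.
Applying Lemma \ref{iter} $l$ times and using $\CC_1(r)\lesssim r^2$, we get
$$
\CC_A(R)\lesssim R^{2(1-\de)^l}+R^{C_0\de}\lesssim R^\e .
$$
The integrand in \eqref{Ck} is continuous, and $\M$ is preserved by
convolution with a smooth probability density. Hence this bound extends to all
$\mu\in\M$. Now use H\"older's inequality with $\mu(B)\le R^2$ for $q=2$, and
the bound $\|E_if_i\|_\infty\lesssim\|f_i\|_2$ for $q=\frac{10}3$. For every
ball $B$ of radius $R$ we obtain
\begin{equation}\label{ball}
\int_B\min_i|E_if_i|^qd\mu\lesssim R^{\kappa_q+2\e}\max_i\|f_i\|_2^q,
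\qquad q\in\{2,\tfrac{10}3\}.
\end{equation}

It remains to pass from balls to the slab $\{|t|\le R\}$. Tile $\R^2$ by
squares $S$ of side $R$, and define $f_{i,S}$ by
$\check f_{i,S}=\check f_i\mathbf1_{CS}$ with $C$ large. The function
$E_if(\cdot,t)$ is the convolution of $\check f$ with a kernel which is
$O(|x|^{-4})$ when $|t|\le R$ and $|x|\ge CR/4$. Therefore, on
$S\times[-R,R]$,
$$
|E_if_i|\le|E_if_{i,S}|+O\bigl(R^{-1}\zeta*|\check f_i|\bigr).
$$
The error is controlled by \eqref{young}. For the main terms apply
\eqref{ball} and sum in $S$, using
$\sum_S\|f_{i,S}\|_2^2\lesssim\|f_i\|_2^2$ and $q\ge2$. Since $\e$ is
arbitrary, Lemma \ref{broad} follows. \qed

\end{document}
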